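\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Kee}{\mathbb K}
\newcommand{\Zee}{\mathbb Z}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\del}{\partial}
\newcommand{\gone}{\fg^{\langle1\rangle}}
\DeclareMathOperator{\ad}{ad}
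\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Simple Lie superalgebras with odd parameters]{Simple Lie superalgebras in characteristic $2$\\ in the category of supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The characteristic is 2 throughout. Bouarroudj, Lebedev, Leites and Shchepochkina showed that two methods produce all simple finite-dimensional Lie superalgebras from simple Lie algebras. They left open the classification in the category of supervarieties, i.e., of deforms with an odd parameter.

We solve this problem modulo simple Lie algebras and their ordinary cohomology, and we extend their theorem from a field to an arbitrary supercommutative ring. The two methods no longer suffice. Every queerification has an odd parameter that comes from a third method, and there is a $9|7$-dimensional deform that is not a superization of any flat family of perfect Lie algebras.

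For the root systems of types $A$, $D$, $E$ other than $A_3$, we find all odd parameters of the corresponding simple Lie superalgebras.
\end{abstract}

\maketitle

\section{Introduction}

Hereafter $\Kee$ is an algebraically closed field of characteristic $p=2$, algebras over $\Kee$ are finite-dimensional, and ``graded'' means $\Zee/2$-graded. We write $\Lambda[\tau]$ for the Grassmann algebra on one odd generator. A \emph{deform} is the result of a deformation. All cohomology is the Chevalley--Eilenberg cohomology of ordinary Lie algebras.

\subsection{The naive classification}
Two methods turn a simple Lie algebra $\fg$ into a simple Lie superalgebra: the queerification $\tilde\fq(\fg)$, and ``method 2'', which yields $\fs(\fg,\mathrm{gr})$ for every grading $\mathrm{gr}$ of $\fg$. The main theorem of \cite{BLLS} says that there are no other simple Lie superalgebras over $\Kee$. The gradings of several series of simple Lie algebras were then classified in \cite{KrLe}. Method 2 over other fields is considered in \cite{EM}.

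This theorem describes the $\Kee$-points of the moduli supervariety of simple Lie superalgebras, and such points do not detect odd coordinates. The problem posed in \cite{BLLS} is to complete the classification by describing the non-isomorphic deforms with an odd parameter.

\subsection{On deforms with odd parameters}
\underline{For $p=0$}, the answer is known: among the simple finite-dimensional complex Lie superalgebras, only $\mathfrak{svect}(0|2n+1)$ have an odd parameter, see \cite{L}.

\underline{For $p=2$}, the closest work is \cite{BGL}. There, the cocycles are computed for the known ``symmetric'' Lie superalgebras of rank $\leq4$, with only the simplest queerifications included. The superizations of the orthogonal series and of the algebras of type $E$ are named there among the cases left to do. We know of no earlier result covering all simple Lie superalgebras.

\subsection{Summary of our results}
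1) Over any supercommutative ring, a simple Lie superalgebra is the superization of a unique centerless graded Lie algebra whose fibers are perfect central extensions of simple Lie algebras or of their doubles (Theorem~\ref{ThBase}). Over $\Kee$, this is the theorem of \cite{BLLS}.

2) The deforms with an odd parameter of \textbf{every} simple Lie superalgebra are classified, up to isomorphism, by the orbits in a vector space defined by explicit linear equations in terms of the corresponding simple Lie algebra (Theorem~\ref{ThOdd}).

3) The literal analog of the theorem of \cite{BLLS} is false already over $\Lambda[\tau]$. \textbf{Every} queerification has a deform which needs a third method (Proposition~\ref{PrTw}). For restricted $\fg$ satisfying two conditions, this method gives all deforms of the queerification, with any number of even and odd parameters (Theorem~\ref{ThThree}). In general, neither central extensions nor non-flat Lie algebras can be excluded from item 1), see Theorem~\ref{ThEx}.

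4) For the types $A$, $D$, $E$ other than $A_3$, method 2 leads to odd parameters only for $A_5$, $D_6$ and $E_7$. The queerification has $21$, $65$ and $57$ odd parameters in these cases, and exactly one in all the others (Theorem~\ref{ThADE}).

Like the theorem of \cite{BLLS}, items 1) and 2) are reductions to simple Lie algebras, of which no list is known.

In \S\ref{Sdef}, we fix definitions. Items 1) and 2) are proved in \S\ref{Sbase} and \S\ref{Sodd}, item 3) in \S\ref{Stw} and \S\ref{Sex}, and item 4) in \S\ref{Slists}.

\section{Superization over a superring}\label{Sdef}

\subsection{Lie superalgebras with parameters}
A \emph{superring} is a graded commutative ring $R$ in which $2=0$ and $r^2=0$ for any odd $r$. Every maximal ideal $\fm$ contains $R_\od$. The spaces $M/\fm M$ are the \emph{fibers} of an $R$-module $M$. A \emph{test superring} is a finite-dimensional local superring over $\Kee$, e.g., a Grassmann algebra.

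A \emph{Lie superalgebra over $R$} is a graded Lie $R$-algebra $\cG$ (so $[x,x]=0$ for all $x$) with a map $\cG_\od\to\cG_\ev$, $x\mapsto x^2$, such that
\[
(x+y)^2=x^2+y^2+[x,y],\qquad (rx)^2=r^2x^2,\qquad (\rho z)^2=0,\qquad \ad_{x^2}=(\ad_x)^2
\]
for any $x,y\in\cG_\od$, $z\in\cG_\ev$, $r\in R_\ev$ and $\rho\in R_\od$. A centerless graded Lie algebra has at most one squaring. It has one if and only if $(\ad_x)^2$ is inner for the odd members $x$ of some homogeneous spanning set.

Over a field, $\cG$ is \emph{simple} if $\dim\cG>1$ and $\cG$ has no nontrivial graded ideals closed under squaring. Over $R$, we call $\cG$ \emph{simple} if it is a finitely generated projective module with simple fibers.

A \emph{deformation} of a Lie (super)algebra over a local $R$ is a Lie (super)algebra over $R$, free as a module, together with an identification of its fiber with the given algebra. Two deformations are \emph{equivalent} if there is an isomorphism between them which is the identity on the fiber.

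\subsection{The two methods as one}
For a graded Lie $R$-algebra $L$, set
\begin{equation}\label{sL}
\fs(L):=\ad L+\sum_{x\in L_\od}R\,(\ad_x)^2\subset\Der_R L.
\end{equation}
For any derivation $D$, we have $[(\ad_x)^2,D]=[\ad_x,[\ad_x,D]]\in\ad L$. An odd element of $\fs(L)$ has the form $\ad_x+\sum\rho_i(\ad_{x_i})^2$ with $\rho_i$ odd, so its square is congruent to $(\ad_x)^2$ modulo $\ad L$. Thus $\fs(L)$ is a Lie superalgebra, the \emph{superization} of $L$. If $L$ is centerless, we identify it with $\ad L$ and write $x^{[2]}:=(\ad_x)^2$.

Let $\fg$ be a simple Lie algebra over a field $k$. If $\fg$ is graded, \eqref{sL} is method 2. Further, let $B:=k[a]/(a^2+1)$ with $a$ odd. We call $\fg\otimes B=\fg\oplus a\fg$, where $\fg$ is even, the \emph{double} of $\fg$. As observed in \cite{BLLS}, its superization is the queerification:
\[
\tilde\fq(\fg)=\fs(\fg\otimes B)=\gone\oplus a\fg,\quad\text{where }\gone:=\fg+\Span(x^{[2]}\mid x\in\fg).
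\]
For $\fg$ restricted, $\gone=\fg$ and we write $\fq(\fg)$.

The \emph{core} of a Lie superalgebra $\cG$ is the graded Lie algebra $[\cG,\cG]$ spanned by the brackets only, without squares.

\begin{Lemma}\label{LCore}
Let $H$ be a graded Lie subalgebra of $\cG$ such that $\cG=H+\sum_{x\in H_\od}Rx^2$. Then $[\cG,\cG]=[H,H]$.
\end{Lemma}

\begin{proof}
The identity $[x^2,y]=[x,[x,y]]$ with $y\in H$ gives $[\cG,H]\subset[H,H]$. The same identity with $y\in\cG$ then gives the claim.
\end{proof}

A non-abelian graded Lie algebra over a field is \emph{graded-simple} if it has no nontrivial graded ideals. The next lemma restates the theorem of \cite{BLLS}. We recall the argument because we need it over every field.

\begin{Lemma}\label{LField}
Over a field, the simple Lie superalgebras are precisely the $\fs(\fh)$ with $\fh$ graded-simple, and $\fh$ is the core of $\fs(\fh)$. The graded-simple Lie algebras are the simple Lie algebras with a grading and the doubles of simple Lie algebras.
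\end{Lemma}

\begin{proof}
Let $\fG$ be simple. Its center is closed under squaring, so it is $0$ or $\fG$. In the latter case $\fG_\ev$ is an ideal, so $\fG$ is purely even or purely odd and every subspace is an ideal, which is impossible.

If $I\ne0$ is a graded Lie ideal, then $I+\Span(x^2\mid x\in I_\od)$ is an ideal closed under squaring, hence equals $\fG$. By Lemma~\ref{LCore}, $\fh:=[\fG,\fG]$ is perfect and lies in every such $I$, and $\fG$ is spanned by $\fh$ and the squares of its odd elements. Therefore, the graded ideals of $\fh$ are Lie ideals of $\fG$, and the centralizer of $\fh$ is zero. So $\fh$ is graded-simple and $\fG\simeq\fs(\fh)$. Conversely, if $\fh$ is graded-simple, a nonzero ideal of $\fs(\fh)\subset\Der\fh$ meets $\fh$, contains it, and so is everything.

Doubles of simple algebras are clearly graded-simple. Let $J$ be a nontrivial ideal of a graded-simple $\fh$. The largest graded subspace of $J$ and the least graded subspace containing $J$ are ideals. Hence $J$ is the graph of a bijection $f:\fh_\ev\to\fh_\od$. Since $J$ is an ideal, $[x,fy]=f[x,y]$ and $[fx,fy]=[x,y]$. So $\fh$ is the double of $\fh_\ev$, which must be simple.
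\end{proof}

\section{Lie algebras classify simple Lie superalgebras over any superring}\label{Sbase}

Call a graded Lie $R$-algebra \emph{quasi-simple} if it is a finitely generated $R$-module and each of its fibers is perfect and is graded-simple modulo its center. We do not require the module to be projective.

\begin{Theorem}\label{ThBase}
Let $R$ be any superring. The maps $\cG\mapsto[\cG,\cG]$ and $L\mapsto\fs(L)$ are mutually inverse equivalences between the following categories, with isomorphisms as morphisms:

\emph{(a)} simple Lie superalgebras over $R$;

\emph{(b)} centerless quasi-simple Lie algebras $L$ over $R$ such that $\fs(L)$ is a projective module with centerless fibers.

If $R$ is a test superring, the words ``with centerless fibers'' can be omitted.
\end{Theorem}

\begin{proof}
Let $\cG$ be simple and $L=[\cG,\cG]$. The module $L$ is finitely generated, and it maps onto the core $\fh$ of each fiber $\cG/\fm\cG=\fs(\fh)$. By Nakayama's lemma,
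\begin{equation}\label{gen}
\cG=L+\sum_{x\in L_\od}Rx^2.
\end{equation}
By Lemma~\ref{LCore}, $L$ is perfect. The kernel of $L/\fm L\to\fh$ is $(L\cap\fm\cG)/\fm L$. It is central because $[\fm\cG,L]\subset\fm L$. Thus $L$ is quasi-simple.

The map $\ad:\cG\to\End_R\cG$ of finitely generated projective modules is injective on all fibers, hence injective. By \eqref{gen}, an element commuting with $L$ commutes with $\cG$, so it vanishes. Therefore $L$ is centerless, and $\cG\to\Der_RL$ is an embedding. By \eqref{gen}, its image is $\fs(L)$.

Conversely, let $L$ be as in (b) and $\cG=\fs(L)$. The module $\cG$ is finitely generated. By Nakayama's lemma $L$ is perfect, so it is the core of $\cG$. Fix $\fm$, and let $\fh$ be the quotient of $L/\fm L$ by its center. We have surjections
\[
\cG/\fm\cG\longrightarrow\fs(L/\fm L)\longrightarrow\fs(\fh).
\]
The second one is injective, since a derivation of a perfect algebra with central values is zero. If $D\in\cG$ and $D(L)\subset\fm L$, then $[D,\ad_x]=\ad_{Dx}\in\fm\cG$ for all $x\in L$. So the kernel of the first map is central, hence zero. By Lemma~\ref{LField}, $\cG$ is simple. Both constructions are functorial with respect to isomorphisms.

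Finally, let $R$ be a test superring, $L$ quasi-simple, and $\cG=\fs(L)$ free. As $L$ is perfect, $\cG$ is centerless. Take $r\neq0$ with $r\fm=0$. If $z\in\cG$ is central modulo $\fm\cG$, then $rz$ is central. So $rz=0$, i.e., $z\in\fm\cG$.
\end{proof}

In many cases, condition (b) becomes a system of equations on an ordinary deformation of $\fh$.

\begin{Corollary}\label{CorFlat}
Let $R$ be local and $\fh$ a finite-dimensional graded-simple Lie algebra over its residue field. Suppose that $\fs(\fh)=\fh$, or that $\fh$ has no nontrivial central extensions. Then the deformations of $\fs(\fh)$ over $R$ are precisely the $\fs(L)$, where $L$ is a graded deformation of $\fh$ such that
\[
(\ad_x)^2\in\ad L+\sum_iR\,(\ad_{x_i})^2\quad\text{for any }x\in L_\od.
\]
Here the $x_i\in L_\od$ lift elements whose squares form a basis of $\fs(\fh)/\fh$.
\end{Corollary}

\begin{proof}
Let $L$ be the core of a deformation $\cG$. In the first case $L=\cG$. In the second one, the perfect central extension $L/\fm L$ of $\fh$ equals $\fh$, so it embeds in $\cG/\fm\cG$ and $L$ is a free direct summand. In both cases, $\cG=L+\sum Rx_i^2$ by Nakayama's lemma. Conversely, given $L$, a basis of $\ad L$ and the $(\ad_{x_i})^2$ are independent modulo $\fm\End_RL$. So $\fs(L)$ is free with fiber $\fs(\fh)$.
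\end{proof}

\section{Classification of deforms with an odd parameter}\label{Sodd}

\subsection{Tame cocycles}
Let $\fh$ be graded-simple over $\Kee$ and $\fG=\fs(\fh)$. For a bilinear map $c:\fh\times\fh\to\fG$ and $x\in\fh$ such that $x^{[2]}\in\fh$, define $\psi_c(x):\fh\to\fG$ by
\begin{equation}\label{psi}
\psi_c(x)y:=c(x,[x,y])+[x,c(x,y)]+c(x^{[2]},y).
\end{equation}
This expression comes from Hochschild's comparison of ordinary and restricted cohomology \cite{Ho}. For a 2-cocycle $c$, a 1-cochain $\varphi$ and $k\in\Kee$, we have
\begin{equation}\label{psiprop}
\begin{gathered}
\psi_c(x+x')=\psi_c(x)+\psi_c(x')+\ad_{c(x,x')},\qquad \psi_c(kx)=k^2\psi_c(x),\\
\psi_{d\varphi}(x)=\ad_{[x,\varphi(x)]+\varphi(x^{[2]})}.
\end{gathered}
\end{equation}
Let $N:=\{x\in\fh_\od\mid x^{[2]}\in\fh\}$. Call $c\in Z^2(\fh;\fG)$ \emph{tame} if, for any $x\in N$, there is $z\in\fG$ such that $\psi_c(x)=\ad_z|_\fh$. By \eqref{psiprop}, it suffices to check this on a basis of $N$, and all coboundaries are tame. The tame classes form a graded subspace
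\[
\cT(\fh)\subset H^2(\fh;\fG).
\]

\begin{Lemma}\label{LTame}
Let $t$ be a parameter of parity $\pi$ with $t^2=0$. Restriction of cocycles to $\fh$ identifies the equivalence classes of deformations of $\fG$ over $\Kee[t]$ with $\cT(\fh)_\pi$.
\end{Lemma}

\begin{proof}
A deformation has a bracket $[x,y]+tc(x,y)$, where $c$ is a 2-cocycle of parity $\pi$ on the Lie algebra $\fG$. The deformed algebra is centerless. In it, the square of the adjoint operator of $x\in\fG_\od$ is the adjoint operator of $x^2+tz$ if and only if $\psi_c(x)=\ad_z$; here $\psi_c(x)$ is defined on all of $\fG$ by \eqref{psi}. So the classes of deformations form a subspace of $H^2(\fG;\fG)_\pi$, and restriction is a linear map from this subspace to $\cT(\fh)_\pi$.

\emph{Injectivity.} Let $c|_{\fh\times\fh}$ be a coboundary. Passing to an equivalent deformation $\cG$, we may assume that it is zero. Then $\cG$ contains the undeformed algebra $\fh[t]$. By Nakayama's lemma and Lemma~\ref{LCore}, this is the core of $\cG$. Theorem~\ref{ThBase} gives an isomorphism $\cG\simeq\fs(\fh[t])=\fG[t]$ which is the identity on $\fh[t]$. It preserves squares, so it is the identity modulo $t$.

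\emph{Surjectivity.} Given a tame $c$ of parity $\pi$, consider the graded Lie algebra $E=\fh\oplus t\fG$ over $\Kee$ with the bracket
\[
[x+tu,y+tv]=[x,y]+t\bigl(c(x,y)+[x,v]+[u,y]\bigr).
\]
It is centerless. Let $S\supset E$ be its superization over $\Kee$. The action on $E/t\fG$ gives a surjection $S\to\fG$, and $S$ acts on $t\fG$ through this surjection.

Since $\Kee$ is perfect and $(\ad_{tu})^2=0$, any element of $S$ has the form $(\ad_x)^2+\ad_w$, where $x\in\fh_\od$ and $w\in E$. Suppose its image in $\fG$ is zero. Then $x\in N$ and $w=x^{[2]}+tu$ for some $u\in\fG$, where $x^{[2]}$ is computed in $\fh$. Our element kills $t\fG$, and sends $y\in\fh$ to
\[
t\bigl(\psi_c(x)y+[u,y]\bigr)=t[z+u,y],
\]
with $z$ given by tameness. So it equals $\ad_{t(z+u)}$. Hence the kernel of $S\to\fG$ is exactly $t\fG$.

Extend the inclusion $\fh\subset E$ to an even linear section $\fG\to S$. Then $S=\fG\oplus t\fG$, and its bracket is the $\Kee[t]$-bilinear one given by a cocycle extending $c$. The squares of the odd inner derivations of $S$ are inner, so $S$ is the deformation required.
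\end{proof}

Thus, $\cT(\fh)$ is the whole tangent superspace to the moduli at $\fG$. If $\fh$ is simple, this is an answer in terms of a simple Lie algebra. It remains to consider the doubles.

\subsection{The case of queerifications}
Let $\fg$ be simple and $\fn:=\{x\in\fg\mid x^{[2]}\in\fg\}$. Consider the triples $(b,e,m)$, where $b\in Z^2(\fg;\fg)$, the map $e:\fg\times\fg\to\gone$ is bilinear, and $m:\fg\times\fg\to\fg$ is bilinear and alternating. Call a triple \emph{admissible} if, for any $x,y,z\in\fg$,
\begin{gather}
[x,e(y,z)]+[y,e(x,z)]+e([x,y],z)+e(y,[x,z])+e(x,[y,z])=0,\label{Q1}\\
[x,m(y,z)]+m([x,y],z)+m(y,[x,z])=[y,e(x,z)]+[z,e(x,y)],\label{Q2}
\end{gather}
and, for any $x\in\fn$,
\begin{equation}\label{Q3}
\psi_e(x)=0,\qquad \theta_x\in\ad\fg,\quad\text{where }\theta_x(y):=\psi_b(x)y+m(x,[x,y])+[x,e(y,x)].
\end{equation}
Call it \emph{trivial} if $b$ is a coboundary and, for a linear map $v:\fg\to\gone$,
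\begin{equation}\label{Qtriv}
e(x,y)=[x,v(y)]+v([x,y]),\qquad m(x,y)=[v(x),y]+[x,v(y)].
\end{equation}
Let $\cQ(\fg)$ be the space of admissible triples modulo the trivial ones. Condition \eqref{Q1} says that $x\mapsto e(x,\cdot)$ is a 1-cocycle, so it defines an extension of the adjoint module by $\gone$. For a related computation, on current Lie algebras of the 3-dimensional simple algebra, see \cite{GZ}.

\begin{Lemma}\label{LQueer}
$\cT(\fg\otimes B)_\od\simeq\cQ(\fg)$ as $\Aut(\fg)$-modules.
\end{Lemma}

\begin{proof}
An odd 2-cochain on $\fg\oplus a\fg$ with values in $\gone\oplus a\fg$ is uniquely expressed as
\[
c(x,y)=a\,b(x,y),\quad c(x,ay)=b(x,y)+e(x,y),\quad c(ax,ay)=a\bigl(b(x,y)+m(x,y)\bigr).
\]
On $(x,y,z)$, the cocycle condition reads $db=0$. If it holds, the terms with $b$ form a $B$-bilinear cocycle. On $(x,y,az)$ and $(x,ay,az)$, the condition then reads \eqref{Q1} and \eqref{Q2}, respectively. On $(ax,ay,az)$, it reads
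\[
\sum_{\text{cyclic}}\bigl([x,m(y,z)]+e([x,y],z)\bigr)=0.
\]
This is the sum of the cyclic sums of \eqref{Q1} and \eqref{Q2}, so it adds nothing.

An odd 1-cochain has the form $x\mapsto a\,u(x)$, $ax\mapsto u(x)+v(x)$, where $u:\fg\to\fg$ and $v:\fg\to\gone$. Its coboundary has $b=du$, with $e$ and $m$ as in \eqref{Qtriv}.

We have $N=a\fn$. For $x\in\fn$, formula \eqref{psi} gives $\psi_c(ax)y=a\,\theta_x(y)$ and
\[
\psi_c(ax)(ay)=\psi_b(x)y+e([x,y],x)+[x,m(x,y)]+e(x^{[2]},y)=\theta_x(y)+\psi_e(x)y.
\]
For the last equality, add \eqref{Q1} at $(x,y,x)$ and \eqref{Q2} at $(x,x,y)$. The map $\psi_c(ax)$ is odd, so tameness means that it equals $\ad_{az}$ for some $z\in\fg$. This is \eqref{Q3}.
\end{proof}

\begin{Theorem}\label{ThOdd}
The isomorphism classes of simple Lie superalgebras over $\Lambda[\tau]$ are in one-to-one correspondence with the isomorphism classes of data of the following two kinds:

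\emph{1)} a simple Lie algebra $\fg$, and an orbit of $\Aut(\fg)$ in $\cQ(\fg)$;

\emph{2)} a simple Lie algebra $\fg$, a grading $\mathrm{gr}$ of $\fg$, and an orbit of $\Aut(\fg,\mathrm{gr})$ in $\cT(\fg,\mathrm{gr})_\od$.

The fibers are $\tilde\fq(\fg)$ and $\fs(\fg,\mathrm{gr})$, respectively. The zero orbit gives the trivial deform.
\end{Theorem}

\begin{proof}
By Lemma~\ref{LField}, the fiber is $\fs(\fh)$ for a unique $\fh$. The two kinds are disjoint, since a double has the ideal $(1+a)\fg$. Two deformations of $\fs(\fh)$ are isomorphic over $\Lambda[\tau]$ if and only if their classes are conjugate under $\Aut\fs(\fh)$. By Theorem~\ref{ThBase}, this is the group of graded automorphisms of $\fh$.

For a double, this group is $\Aut(\fg)$. Indeed, by Schur's lemma, a graded automorphism identical on $\fg$ is a scalar $k$ on $a\fg$, and $k^2=1$ forces $k=1$. Now apply Lemmas~\ref{LTame} and~\ref{LQueer}.
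\end{proof}

\section{The third method: twisted queerification}\label{Stw}

\subsection{The construction}
For $\rho\in R_\od$ and an invertible $\lambda\in R_\ev$, let
\begin{equation}\label{A}
A:=R[a]/(a^2+\rho a+\lambda),\quad\text{where $a$ is odd.}
\end{equation}
This ring is graded and commutative, but it is not a superring. We have $A_\ev=R_\ev\oplus R_\od a$ and $A=A_\ev\oplus A_\ev a$. For a Lie algebra $L$ over $A_\ev$, free of finite rank and with simple fibers, define its \emph{twisted queerification} to be
\[
\fq(L;A):=\fs(L\otimes_{A_\ev}A),
\]
the superization being taken over $R$. Call $L$ \emph{restricted} if all $(\ad_x)^2$ are inner. If $R$ is a test superring and $L$ is restricted, then $\fq(L;A)=L\otimes_{A_\ev}A$ is simple over $R$.

Let $H^2_r(\fg)\subset H^2(\fg;\fg)$ consist of the classes of the cocycles $b$ such that $\psi_b(x)\in\ad\fg$ for any $x\in\fn$.

\begin{Proposition}\label{PrTw}
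For every simple Lie algebra $\fg$, the triples $(b,0,k[\cdot,\cdot])$, where $k\in\Kee$, define an embedding
\begin{equation}\label{emb}
H^2_r(\fg)\oplus\Kee\hookrightarrow\cQ(\fg).
\end{equation}
Its image consists of the deforms that are twisted queerifications. In particular, $\tilde\fq(\fg)$ always has an odd parameter.

The deform given by $(0,0,[\cdot,\cdot])$ is isomorphic neither to $\fs(L)$ nor to $\fs(L\otimes B)$, for any graded deformation $L$ of a simple Lie algebra over $\Lambda[\tau]$.
\end{Proposition}

\begin{proof}
For these triples, \eqref{Q2} is the Jacobi identity and $\theta_x=\psi_b(x)+kx^{[2]}$. So they are admissible exactly when the class of $b$ is in $H^2_r(\fg)$. If $e=0$ in \eqref{Qtriv}, then $v$ is a homomorphism of $\fg$-modules. Its image lies in $[\fg,\gone]=\fg$, so $v$ is a scalar and $m=0$. Hence \eqref{emb} is injective.

For $R=\Lambda[\tau]$, we can rescale $a$ in \eqref{A} so that $a^2=1+k\tau a$. Then $A_\ev=\Kee\oplus\Kee\tau a$, and $L$ is $\fg\otimes A_\ev$ with a bracket $[\cdot,\cdot]+\tau a\,b$. The cocycle of $L\otimes_{A_\ev}A$ is the one attached to $(b,0,k[\cdot,\cdot])$. By Lemma~\ref{LCore}, this algebra is the core of the corresponding deform. This proves the claim on the image.

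For $b=0$ and $k=1$, the core is $\fg\otimes A$. Its fiber is not simple, so it is not a deformation of a simple Lie algebra. Its \emph{centroid}, i.e., the algebra of $R$-linear operators commuting with all $\ad_x$, is $A$ by Schur's lemma. An odd element $\alpha a+\beta\tau$ of $A$ has square $\alpha^2(1+\tau a)\ne1$. The centroid of $L\otimes B$, on the other hand, has an odd element with square 1.
\end{proof}

\subsection{When the third method gives everything}
Consider two conditions on a restricted simple Lie algebra $\fg$:

(H1) every $\fg$-invariant alternating bilinear map $\fg\times\fg\to\fg$ is a multiple of the bracket;

(H2) every restricted extension of the adjoint module by itself splits.

\noindent In other words, (H2) says that a 1-cocycle $\kappa:\fg\to\End\fg$ such that $\kappa(x^{[2]})=[\ad_x,\kappa(x)]$ for all $x$ is a coboundary.

\begin{Theorem}\label{ThThree}
Let $\fg$ be restricted and simple, and satisfy \emph{(H1)} and \emph{(H2)}. Over any test superring $R$, every deform of $\fq(\fg)$ is isomorphic to $\fq(L;A)$, where $A$ is as in \eqref{A} and $L$ is a restricted deformation of $\fg$ over $A_\ev$.
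\end{Theorem}

\begin{proof}
Let $\cG$ be a deformation of $\fh=\fq(\fg)=\fg\otimes B$. Suppose first that its centroid contains an odd operator $J$ lifting the multiplication by $a$. The centroid of $\fh$ is $B$. Filtering $R$ by ideals with 1-dimensional quotients, we see that the centroid $A$ of $\cG$ has dimension at most $2\dim R$. Hence $A=R\oplus RJ$, which is of the form \eqref{A}.

Even lifts of a basis of $\fg$ form an $A$-basis of $\cG$. So $\cG=L\otimes_{A_\ev}A$ for $L=\cG_\ev$. The algebra $L$ is restricted because $\ad_{(Jx)^2}=J^2(\ad_x)^2$ and $J^2$ is invertible.

We construct $J$ by induction on $\dim R$, the case $R=\Kee$ being clear. Take a homogeneous nonzero $t\in\fm$ with $t\fm=0$, and let $\bar J$ be the operator constructed on $\cG/t\cG$. By the above, it satisfies a quadratic equation as in \eqref{A}, and $\cG/t\cG$ has a basis of the form $v_i,\bar Jv_i$. Lifting this basis and the coefficients, we get an odd $R$-linear lift $J$ of $\bar J$ such that $J^2=\rho J+\lambda$, where $\rho$ is odd.

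The formula $[\ad_u,J]=t\kappa(u)$ defines a homogeneous 1-cocycle $\kappa:\fh\to\End\fh$. It has the following properties:
\begin{equation}\label{kappa}
\kappa(u)a=a\kappa(u),\qquad \kappa(au)u=a\kappa(u)u,\qquad \kappa(w^2)=[\ad_w,\kappa(w)]\ \text{ for $w$ odd}.
\end{equation}
The first follows from $[\ad_u,J^2]=\rho t\kappa(u)=0$. The second holds because
\[
t\kappa(Ju)u=[Ju,Ju]+J[Ju,u]=J[u,Ju]=Jt\kappa(u)u.
\]
The third follows from $\ad_{w^2}=(\ad_w)^2$, and holds for all coboundaries as well.

For $x\in\fg$, set $\nu(x):=\kappa(ax)+a\kappa(x)\in\End(\fg)\otimes B$. The cocycle conditions at $(x,ay)$ and $(x,y)$ give $\nu([x,y])=[\ad_x,\nu(y)]$. By \eqref{kappa}, $\nu(x)x=0$. So (H1) yields $\nu(x)=f\ad_x$ for some $f\in B$.

The coboundary of the operator $f\,d/da$ sends $x$ to $0$ and $ax$ to $f\ad_x$. Subtracting it, we get a $B$-linear cocycle $\kappa'$ with values in $\End(\fg)\otimes B$. It satisfies
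\[
\kappa'(x^{[2]})=\kappa'((ax)^2)=[\ad_{ax},\kappa'(ax)]=[\ad_x,\kappa'(x)].
\]
By (H2), $\kappa'|_\fg$ is the coboundary of an element of $\End(\fg)\otimes B$. By $B$-linearity, so is $\kappa'$. Thus $\kappa=d\varphi$, and we may take $\varphi$ of the same parity as $\kappa$. The odd operator $J+t\varphi$ lies in the centroid.
\end{proof}

\begin{Example}
In general, \eqref{emb} is not onto, and both $e$ and $m$ are needed in Theorem~\ref{ThOdd}. Let $\omega$ be a symplectic form on $(\Zee/2)^{2r}$, where $r\ge2$. Kaplansky's simple algebra $\fg$, see \cite{Kap}, has a basis $u_\alpha$, $\alpha\ne0$, with $[u_\alpha,u_\beta]=\omega(\alpha,\beta)u_{\alpha+\beta}$. Set $u_0=0$ and $m(u_\alpha,u_\beta)=u_{\alpha+\beta}$. Then $m$ is alternating and invariant.

Let $\sigma_x(y):=m(x,[x,y])$. We have $\sigma_{x+x'}=\sigma_x+\sigma_{x'}+\ad_{m(x,x')}$ and $\sigma_{u_\alpha}=u_\alpha^{[2]}$. So $\sigma_x\equiv x^{[2]}$ modulo $\ad\fg$, and $(0,0,m)$ is admissible. It is not in the image of \eqref{emb}, since $m$ is not a multiple of the bracket.

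For a derivation $\delta$, let $e(x,y):=m(\delta x,y)$. The invariance of $m$ shows that $(0,e,\delta\circ m)$ satisfies \eqref{Q1} and \eqref{Q2}. For $x\in\fn$, we have $\psi_e(x)y=m([x,\delta x]+\delta(x^{[2]}),y)=0$ and $\theta_x=[\delta,\sigma_x]$. So this triple is admissible too. Take distinct nonzero $\alpha,\beta$ with $\omega(\alpha,\beta)=0$, and let $\delta u_\gamma=\ell(\gamma)u_\gamma$, where $\ell$ is linear and $\ell(\alpha)=1$. Then $e(u_\alpha,u_\beta)=u_{\alpha+\beta}\notin[u_\alpha,\gone]$, so $e$ is not of the form \eqref{Qtriv}.
\end{Example}

\section{A deform that comes from no flat family of perfect Lie algebras}\label{Sex}

Each of the three methods superizes a perfect Lie algebra that is free over the base. One might hope to get all simple Lie superalgebras by admitting flat families of central extensions as well, in the spirit of \cite{KD}. This is not so.

Let $\cO$ be the algebra of divided powers spanned by the $p^{(i)}q^{(j)}$ for $0\le i,j\le3$; in this section, $p$ is an indeterminate. The square of any element of $\cO$ is a constant. Subscripts denote partial derivatives. Set
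\[
\{f,g\}:=f_pg_q+f_qg_p,\qquad D:=\del_p^2,\qquad H:=1+q\del_q.
\]
Let $p^{(i)}q^{(j)}$ have parity $i+1$, and let $D$ be even. On $(\cO\oplus\Kee D)\otimes\Lambda[\tau]$, define an even symmetric bracket by
\begin{equation}\label{br}
[f,g]:=\{f,g\}+\tau\,(f_pg_p+Hf\cdot Dg+Df\cdot Hg),\qquad [D,f]:=Df,\qquad [D,D]:=0.
\end{equation}
The added terms are modeled on the non-alternating Poisson bracket and the contact bracket, cf.~\cite{Leb}. The element $1+\tau D$ is central. Let $\cG$ be the quotient by its $\Lambda[\tau]$-span.

\begin{Theorem}\label{ThEx}
$\cG$ is a simple Lie superalgebra of rank $9|7$ over $\Lambda[\tau]$. It is not isomorphic to $\fs(L)$ for any perfect graded Lie algebra $L$ which is free over $\Lambda[\tau]$.
\end{Theorem}

\begin{proof}
\emph{The Lie algebra.} If $\delta$ is a derivation of $\{\cdot,\cdot\}$, then
\[
\sum_{\text{cyclic}}\bigl(\{f,\delta g\cdot\delta h\}+\delta\{f,g\}\cdot\delta h\bigr)=0.
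\]
The coefficient of $\tau$ in \eqref{br} is the sum of the forms $\delta f\cdot\delta g$ for the derivations $\delta=\del_p$, $H$, $D$, $H+D$. Besides, $D$ is a derivation of $\cO$ commuting with $\del_p$, $\del_q$ and $H$. So the Jacobi identity holds. For $f\in\cO$, the element $[f,f]=\tau f_p^2$ is a multiple of $\tau(1+\tau D)$. Hence $\cG$ is a graded Lie algebra.

\emph{The fiber.} It is $\fG=\cO/\Kee\oplus\Kee D$. Let $\fh$ be spanned by the monomials other than $1$ and $T:=p^{(3)}q^{(3)}$. As $\{f,g\}=(fg_q)_p+(fg_p)_q$, we have $[\fG,\fG]\subset\fh$.

The algebra $\fh$ is simple. Indeed, a nonzero ideal is stable under $\ad_p=\del_q$ and $\ad_q=\del_p$, so it contains a nonzero linear element. Applying $\ad_{p^{(2)}}$ and $\ad_{q^{(2)}}$, we get $p$ and $q$. So the ideal contains $\del_p\fh+\del_q\fh$, i.e., all monomials of $\fh$ except $p^{(2)}q^{(3)}$ and $p^{(3)}q^{(2)}$. These two are fixed by $\ad_{pq}$, so they lie in the ideal as well.

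If $f+kD$ centralizes $\fh$, then bracketing with $p$ and $q$ shows that $f$ is linear, and bracketing with $p^{(3)}$ and $q^{(2)}$ shows that $f+kD=0$. It follows that the image of $\cO\otimes\Lambda[\tau]$ is an ideal of $\cG$ with zero centralizer. So a derivation of $\cG$ is determined by its restriction to this ideal.

\emph{The squaring.} Let $f\in\cO$ be odd. Then $f_p=p\,Df$ and $f_p^2=0$. On $\cO\otimes\Lambda[\tau]$, we have $\ad_f=X_f+\tau Y_f$, where
\[
X_f=f_p\del_q+f_q\del_p,\qquad Y_f=f_p\del_p+(Hf)D+(Df)H.
\]
A direct computation gives $X_f^2=X_{f_pf_q}+f_q^2D$. For $\delta=\del_p,H,D$, we have $[\delta,X_f]=X_{\delta f}$ and $X_f(\delta f)=\delta(f_pf_q)$. Therefore,
\[
[X_f,Y_f]+Y_{f_pf_q}=f_pX_{f_p}+(Hf)X_{Df}+(Df)X_{Hf}=(Df)^2X_{p^{(2)}}+X_{Hf\cdot Df}.
\]
Thus $(\ad_f)^2$ is the adjoint operator of
\[
f_pf_q+f_q^2D+\tau\bigl((Df)^2p^{(2)}+Hf\cdot Df\bigr),
\]
and $\cG$ is a Lie superalgebra. In $\fG$, the squaring sends $q$ to $D$ and $p^{(2)}q^{(2)}$ to $T$. So $\fG=\fs(\fh)$ is simple.

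\emph{Absence of $L$.} Formula \eqref{br} gives the following relations in $\cG$:
\begin{gather*}
[p^{(2)},q]=p,\qquad [q^{(2)},p]=q,\qquad [p^{(3)},q]=p^{(2)},\\
[p,p^{(2)}]=0,\qquad [p,q]=[D,p^{(2)}]=\tau D.
\end{gather*}
Suppose that $\cG=\fs(L)$ with $L$ perfect and free. By Lemma~\ref{LCore}, $\ad$ maps $L$ onto the core $C$ of $\cG$. This map has central kernel and commutes with the action of $\cG\subset\Der L$. Let $x,y,z\in L$ be preimages of $p,q,p^{(2)}\in C$. Both $[y,z]+x$ and $[x,z]$ are central, so
\[
\tau D(z)=[[x,y],z]=[x,[y,z]]+[y,[x,z]]=0.
\]
Since $L$ is free, $D(z)\in\tau L$. Applying $\ad$, we get $\tau D=[D,p^{(2)}]\in\tau C=\tau\fh$. This contradicts $D\notin\fh$.
\end{proof}

\section{Examples: all odd parameters}\label{Slists}

\subsection{Superizations without odd parameters}
The projection $U$ of $\fh$ onto $\fh_\od$ along $\fh_\ev$ is a derivation. Let $\overline\fh$ be the restricted closure of $\fh$ in $\Der\fh$.

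\begin{Proposition}
Let $\fh$ be graded-simple and $U\in\overline\fh$. Then every deformation of $\fs(\fh)$ over a test superring $R$ has a homogeneous basis with structure constants in $R_\ev$. In particular, if $\fg$ is simple and $\Der\fg=\overline\fg$, then no $\fs(\fg,\mathrm{gr})$ has odd parameters.
\end{Proposition}

\begin{proof}
Express $U$ as a linear combination of even operators $(\ad_x)^{2^n}$ with $x$ homogeneous. Lifting the elements $x$, we get an even derivation $\tilde U$ of the deformation, which induces on the fiber the projection onto the odd part. The operator $\tilde U^2+\tilde U$ is nilpotent. Replacing $\tilde U$ by $\tilde U^{2^n}$ for large $n$, we make it idempotent.

Choose a homogeneous basis of eigenvectors $v_i$. The eigenvalue of $v_i$ is its parity. So $[v_i,v_j]$ involves only the basis vectors of its own parity, and its coefficients are even. The same holds for the squares, since $\tilde U(v_i^2)=[v_i,\tilde Uv_i]=0$.
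\end{proof}

\subsection{The root systems of types $A$, $D$, $E$}
Let $\Phi$ be an irreducible simply laced root system of rank $\ge2$, with $(\alpha,\alpha)=2$, root lattice $Q$ and weight lattice $P$. Let $\fg$ be the Lie algebra of the simply connected group of type $\Phi$ modulo its center. It is simple and restricted, and is spanned by the usual elements $e_\alpha$ and $h_\alpha$. Every homomorphism $\chi:Q\to\Zee/2$ defines a grading of $\fg$. Set
\[
\Sigma:=\{\mu\in Q\cap2P\mid(\mu,\mu)=6\}.
\]
This set has $20$, $64$ and $56$ elements for $A_5$, $D_6$ and $E_7$, respectively, and is empty otherwise. We use two known facts.

\textbf{Fact 1} (Chebochko \cite{Ch1}; see also \cite{Ch2}). Let $\Phi\ne A_3$. Then $H^2(\fg;\fg)$ is a sum of 1-dimensional weight spaces. For $D_l$ with $l\geq5$ odd, its weights are the $2l$ vectors $\pm2\varepsilon_i$. In all other cases, the set of its weights is $\Sigma$.

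\textbf{Fact 2} (Andersen; see \cite[II.12.9]{J}). If the root system has no component of type $C_n$ with $n\ge1$, then the simple modules over the first Frobenius kernel of the group have no self-extensions.

\begin{Lemma}\label{LADE}
The algebra $\fg$ satisfies \emph{(H1)} and \emph{(H2)}.
\end{Lemma}

\begin{proof}
Fact 2 gives (H2). The invariant alternating maps $m$ form a module over the group, so their weights are permuted by the Weyl group. Let $m\ne0$ have weight $-\mu$, where $\mu\in Q$ is dominant, and let $\alpha_0$ be the highest root. Since $m$ is onto, $\alpha_0+\mu$ is a weight of $\Lambda^2\fg$, whence $\mu<\alpha_0$. But $\alpha_0$ is the least nonzero dominant element of $Q$. So every $m$ has weight 0.

Fix a root $\alpha$ and write $m(h,e_\alpha)=\ell(h)e_\alpha$. If $(\beta,\alpha)$ is $0$ or $1$, then $m(e_\beta,e_\alpha)=0$. Applying $e_{-\beta}$, we get
\[
\ell(h_\beta)=0\ \text{ if }(\beta,\alpha)=0,\qquad \ell(h_\beta)e_\alpha=m(e_\beta,e_{\alpha-\beta})=\ell(h_{\alpha-\beta})e_\alpha\ \text{ if }(\beta,\alpha)=1.
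\]
Let $(\beta,\alpha)=(\gamma,\alpha)=1$. Replacing $\beta$ by $\alpha-\beta$ if needed, we have $(\beta,\gamma)\ge1$. Then $\beta-\gamma$ is zero or a root orthogonal to $\alpha$, so $\ell(h_\beta)=\ell(h_\gamma)$. Thus $\ell=k\alpha$ for some $k\in\Kee$. The map $m-k[\cdot,\cdot]$ vanishes on the subspace of weight $\alpha$ in $\Lambda^2\fg$. Its image is an ideal not containing $e_\alpha$, hence is zero.
\end{proof}

\begin{Theorem}\label{ThADE}
Let $\Phi\neq A_3$.

\emph{1)} The space of odd parameters of $\fs(\fg,\chi)$ has dimension $\#\{\mu\in\Sigma\mid\chi(\mu)=\od\}$.

\emph{2)} The space of odd parameters of $\fq(\fg)$ has dimension $1+\#\Sigma$.

\emph{3)} If $\Phi\ne A_5,D_6,E_7$, then the deforms of $\fq(\fg)$ over any test superring are precisely the $\fg\otimes A$ with $A$ as in \eqref{A}.
\end{Theorem}

\begin{proof}
Let $c$ be a cocycle of weight $\mu\in\Sigma$, and let $x\in\fg$ have weight $\beta$. Then $\psi_c(x)$ has weight $\mu+2\beta\in2P$, whose scalar square is congruent to 6 modulo 8. A weight of $\End\fg$ with such a square is a sum of two roots with scalar product 1, and such a sum is not in $2P$. So $\psi_c(x)=0$. By \eqref{psiprop}, the class of $c$ lies in $H^2_r(\fg)$ and is tame for every $\chi$.

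Now let $\Phi=D_l$ with $l$ odd. Let $\Omega$ be the standard symplectic matrix of size $2l$. The alternating matrices with the bracket $X\Omega Y+Y\Omega X$ form the direct sum of $\fg$ and a 1-dimensional center. For a diagonal matrix $S$, replacing $\Omega$ by $\Omega+tS$ and projecting to $\fg$ gives a cocycle $c_S(X,Y)=XSY+YSX$ on $\fg$.

Let $X=uv^T+vu^T$ be a root vector, where $u\neq v$ are $\Omega$-orthogonal basis vectors. Then $X\Omega X=0$, and
\[
\psi_{c_S}(X)Y=Z\Omega Y+Y\Omega Z,\quad\text{where } Z=XSX=S_{vv}\,uu^T+S_{uu}\,vv^T.
\]
The matrices $uu^T$ and $vv^T$ define nonzero derivations of distinct weights of the form $\pm2\varepsilon_i$, which are not weights of $\fg$. So $\psi_{c_S}(X)$ is inner only if $S_{uu}=S_{vv}=0$. By \eqref{psiprop} and Fact 1, the $c_S$ represent all of $H^2(\fg;\fg)$, and $H^2_r(\fg)=0$.

The value $\chi(2\varepsilon_i)$ does not depend on $i$. If it is $\ev$, there are no odd classes. If it is $\od$, then one of the roots $\varepsilon_i\pm\varepsilon_j$ is odd for any $i\neq j$. So for every $u$ there is a $v$ such that $X$ is odd, and no nonzero class is tame.

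Since $\fs(\fg,\chi)=\fg$, item 1) now follows from Fact 1 and Lemma~\ref{LTame}. We have also shown that $\dim H^2_r(\fg)=\#\Sigma$ in all cases. By Lemma~\ref{LADE} and Theorem~\ref{ThThree}, the map \eqref{emb} is onto, which gives 2). If $H^2_r(\fg)=0$, induction on $\dim A_\ev$ shows that every restricted deformation of $\fg$ over $A_\ev$ is trivial. So Theorem~\ref{ThThree} gives 3).
\end{proof}

\begin{Remark}
No odd parameters are lost by considering only the gradings $\chi$. If $H^2(\fg;\fg)=0$, there are none for any grading. For $A_5$ and for $D_l$ with $l\ge5$, all superizations by method 2 come from the gradings $\chi$, see \cite{KrLe}. For $E_7$, the algebra $\Der\fg$ is the Lie algebra of the adjoint group, see \cite{Per}, so the semisimple element $U$ is tangent to a maximal torus.

For example, $\mathfrak{psl}(1|5)$ and $\mathfrak{psl}(3|3)$ have 20 odd parameters each, whereas $\mathfrak{psl}(2|4)$ has none.
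\end{Remark}

\section{Related open problems}

1) Lemma~\ref{LTame} gives the tangent superspace to the moduli at $\fs(\fh)$. Express the obstructions to multiparameter deformations in terms of the cohomology of $\fh$.

2) Does Theorem~\ref{ThThree} hold for every restricted simple Lie algebra, without (H1) and (H2)?

3) Find representatives of the orbits of Theorem~\ref{ThOdd} for $A_3$, $A_5$, $D_6$ and $E_7$. Compute $\cQ(\fg)$ for the simple vectorial Lie algebras.

\end{document}
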